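# Mass Formula with Proved Error Bounds for Regge Trajectories in the Relativized Quark Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive a closed mass formula for the orbitally excited mesons of the massless quark model with a linear plus Coulomb potential. Its error in $(M-V_0)^2/8a$ has a definite sign and is at most $1/[5(L+1)^2]$, for every $L\ge0$ and every $0\le\alpha_s\le3/4$. The order of this error cannot be improved. The derivation rests on an exact maximum principle for the mass, in which the auxiliary field is an analytic function of the Mellin variable. We show that the whole leading trajectory lies below its linear asymptote if and only if $\alpha_s\ge3\sqrt2/16$. We also prove a large-$L$ expansion to all orders for the parent and daughter trajectories, and find the couplings at which their asymptotic curvature changes sign.

PACS numbers: 14.40.Be, 12.40.Nn, 12.39.Ki, 03.65.Ge

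Key words: light mesons, Regge spectra, spinless Salpeter equation, eigenvalue bounds

## 1 Introduction

Light mesons lie close to straight lines in the $(L,M^2)$ plane [1]. A simple quark model that produces such lines has two massless quarks and the Hamiltonian

$$H=2|\mathbf p|+ar-\frac{4\alpha_s}{3r}+V_0 .\tag{1}$$

We denote its levels by $M_{nL}$, where $n=0,1,\dots$ is the radial quantum number, and put

$$\mu_{nL}=\frac{(M_{nL}-V_0)^2}{8a},\qquad \mu_L=\mu_{0L},\qquad \kappa=\frac{2\alpha_s}{3}.$$

Jia, Pang and Hosaka [2] obtained an approximate formula for $M_{0L}$ by the auxiliary field (AF) method. At large $L$ it gives $\mu_L\simeq L+3/2-\kappa$. Jia and Dong [3] extended it to massive quarks. The expression $L+3/2-\kappa$ is known to be an upper bound [4]. Lower bounds from Coulomb envelopes also exist, but they become very weak for massless quarks [5].

The slope $8a$ goes back to Kang and Schnitzer [6]. The best analytic description of the trajectory that we know is the dominantly orbital state (DOS) approximation [7–9],

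$$\mu_{nL}\simeq L+\tfrac12-\kappa+\sqrt2\,\bigl(n+\tfrac12\bigr).\tag{2}$$

It is a harmonic approximation about circular orbits, and it comes with neither an error bound nor a variational property [10]. Accurate numerical methods exist [11], but they treat one level and one coupling at a time.

In this work we prove that, for all $L=0,1,2,\dots$ and $0\le\alpha_s\le3/4$,

$$\boxed{\;\frac{(M_{0L}-V_0)^2}{8a}=L+\frac{1+\sqrt2}{2}-\frac{2\alpha_s}{3}+\frac{3-8\sqrt2\,\alpha_s}{48(L+1)}-\frac{\delta_L}{(L+1)^2},\qquad 0<\delta_L\le\frac15 .\;}\tag{3}$$

The inequality $\delta_L>0$ holds for all couplings below the critical one, $\alpha_s<3/\pi$. The linear part of (3) is the DOS result (2). To our knowledge, the next term and the two-sided error bound are new. Formula (3) shows that the error in $\mu_L$ tends to $1-1/\sqrt2$ for the AF formula, and is generically of order $1/L$ for (2).

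Section 2 gives the exact maximum principle and section 3 proves (3). Higher orders and daughter trajectories are treated in section 4, and section 5 lists the masses.

## 2 Quark model and an exact principle for the mass

A rescaling of $r$ turns (1) into $V_0+\sqrt{2a}\,h$, where $h=|\mathbf p|+r-\kappa/r$ has the eigenvalues $2\sqrt{\mu_{nL}}$. We assume $0\le\kappa<2/\pi$ and define $h$ by its quadratic form. Throughout,

$$\ell=L+\tfrac12,\qquad N=L+\tfrac32,\qquad x=\frac1{L+1},\qquad y=s^2+\tfrac14 .$$

Write a state as $r^{-1}\phi(\ln r)Y_{Lm}$, and set

$$f(k)=\int e^{k\xi}\phi(\xi)\,d\xi,\qquad I_j=\int|f(j+is)|^2\,\frac{ds}{2\pi}.$$

Then $I_0$, $I_{1/2}$ and $I_1$ are the quadratic forms of $1/r$, $1$ and $r$. The form of $|\mathbf p|$ is $\int\omega_L(s)|f(is)|^2ds/2\pi$, where [12]

$$\omega_L(s)=2\left|\frac{\Gamma\bigl(\frac{L+2+is}{2}\bigr)}{\Gamma\bigl(\frac{L+1+is}{2}\bigr)}\right|^2=\ell+\cfrac{y}{2\ell+\cfrac{y+1\cdot2}{2\ell+\cfrac{y+2\cdot3}{2\ell+\cdots}}}\;\equiv\;\ell+y\,q_L(y).\tag{4}$$

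The continued fraction is that of Ref. [13]. Its elements are positive, so successive convergents bracket $\omega_L$. One has $\omega_L\ge2/\pi$, and $\omega_L\sim|s|$ at large $|s|$.

Put $w=\omega_L-\kappa>0$ and $I_w=\int w(s)|f(is)|^2ds/2\pi$. The form of $h$ is $I_w+I_1$. Minimizing over dilations gives

$$\mu_L=\inf_\phi\frac{I_wI_1}{I_{1/2}^2}.\tag{5}$$

As an infimum of linear functions, $\mu_L$ is concave in $\kappa$.

We call a function $\rho(k)$ *admissible* if it is analytic in the strip $0<\operatorname{Re}k<1/2$, is continuous and of at most exponential growth on the closed strip, and satisfies $|\rho(is)|^2\le w(s)$ for real $s$. The principle dual to (5) is

$$\boxed{\;\sqrt{\mu_L}=\max_{\rho\ \text{admissible}}\ \inf_{s\in\mathbb R}\ \operatorname{Re}\rho\bigl(\tfrac12+is\bigr).\;}\tag{6}$$

Its proof adapts the factorization method [14] to the Mellin variable.

**Every admissible $\rho$ gives a lower bound.** Let $\phi$ be a Gaussian convolved with a smooth function of compact support. Such functions are dense in the form domain, and for them $f$ is entire with Gaussian decay on vertical lines. From $|\rho(is)f(is)-f(1+is)|^2\ge0$ we get

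$$I_w+I_1\ge2\operatorname{Re}\int\rho(is)f(is)\overline{f(1+is)}\,\frac{ds}{2\pi}=2\int\operatorname{Re}\rho\bigl(\tfrac12+is\bigr)\,\bigl|f\bigl(\tfrac12+is\bigr)\bigr|^2\frac{ds}{2\pi}.$$

In the last step the contour for the analytic function $\rho(k)f(k)\overline{f(1-\bar k)}$ was moved to $\operatorname{Re}k=1/2$. This proves "$\ge$" in (6).

**The maximum is attained.** We use a device like the one applied to three-term difference operators in Ref. [15]. With $z=k-1/2$, define

$$\mathcal W(z)=\exp\left[-\int\frac{\ln w(s')\,ds'}{2\cos\pi(z-is')}\right],\qquad W(s)=\mathcal W(is)>0 .$$

By the Poisson formula for a strip, $|\mathcal W(\pm\frac12+is)|=w(s)^{-1/2}$. Since $W$ is bounded and vanishes at infinity,

$$K(s,s')=\frac{\sqrt{W(s)W(s')}}{2\cosh\frac\pi2(s-s')}\tag{7}$$

is the positive kernel of a compact operator. Let $1/E$ be its largest eigenvalue. By the Perron–Frobenius theorem, the eigenfunction is $\sqrt W\,u$ with $u>0$. The function

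$$U(z)=E\int\frac{W(s')u(s')\,ds'}{2\cos\frac\pi2(z-is')},\qquad|\operatorname{Re}z|<1,$$

satisfies $U(is)=u(s)$. The data $\ln w$ and $Wu$ are smooth with bounded derivatives, so $\mathcal W$ and $U$ are continuous up to the edges of their strips, and $U$ is bounded. The Poisson formula gives $\operatorname{Re}U(1+is)=EW(s)u(s)$. It also gives $\operatorname{Re}U\ge\text{const}\cdot e^{-\pi|\operatorname{Im}z|/2}>0$ for $|\operatorname{Re}z|\le1/2$. Now set

$$\rho(k)=\frac{U(z+1)}{\mathcal W(z)\,U(z)} .$$

Since $u$ is real, $|U(\frac12+is)|=|U(-\frac12+is)|$, and hence $|\rho(is)|^2=w(s)$. So $\rho$ is admissible, and $\operatorname{Re}\rho(\frac12+is)=E$.

It remains to show $\mu_L\le E^2$. Let $g(z)$ be the outer function in $|\operatorname{Re}z|<1/2$ whose modulus is $w^{-1/2}$ on the left edge and $1$ on the right edge. It is bounded, and $|g(is)|^2=W(s)$. The eigenvalue equation reads $(\cosh\xi)\,u=EWu$, with $\xi$ conjugate to $s$. Therefore

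$$\int\bigl|U(\pm\tfrac12+is)\bigr|^2ds=\langle u,(\cosh\xi)\,u\rangle=E\int Wu^2\,ds .$$

By the Paley–Wiener theorem, $f(k)=g(z)U(z)$ represents a state, and it has $I_w=I_1=EI_{1/2}$. Then (5) gives $\mu_L\le E^2$. This proves (6), and shows that $\mu_L^{-1/2}$ is the largest eigenvalue of the explicit kernel (7).

In applications we take $\rho=E+zT(z)/E$, with $T$ even and real on the real axis. Then $\operatorname{Re}\rho(\frac12+is)=E$. With $k=is$ and $T_\pm=T(k\pm\frac12)$,

$$|\rho(is)|^2=E^2-\bigl[(k+\tfrac12)T_+-(k-\tfrac12)T_-\bigr]+\frac{y\,T_+T_-}{E^2}.\tag{8}$$

## 3 Mass formula and Regge trajectory

Let $c_1=(1-4\sqrt2\,\kappa)/16$. Formula (3) states that

$$\ell-\kappa+\frac1{\sqrt2}+c_1x-\frac{x^2}{5}\;\le\;\mu_L\;<\;\ell-\kappa+\frac1{\sqrt2}+c_1x .\tag{9}$$

Note that either $x=1$ or $0<x\le1/2$.

### Lower bound

We first bound the kinetic term. The Gamma functions in (4) give $\omega_L\omega_{L+1}=\ell N+y$, that is,

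$$\frac1{q_L}=\frac{N+yq_{L+1}}{1-\ell q_{L+1}} .$$

The third convergent of (4) gives $q_{L+1}\le(4N^2+y+6)/[4N(2N^2+y+4)]$. Hence, with $D=4N^2-4N+3=4x^{-2}+2$,

$$\frac1{q_L}\le\frac{y^2+(8N^2+6)y+8N^2(N^2+2)}{(3N+1)y+4N^3+4N^2+10N+6}\le\frac{D+y}{2N}.\tag{10}$$

After clearing denominators, the second inequality reads

$$(N+1)y^2-(4N^2-3N-9)y+4N^3-4N^2+6N+18\ge0 .$$

It holds because the discriminant, $-24N^3-71N^2-42N+9$, is negative.

Next choose $T(z)=t/[1+\epsilon(1-z^2)]$ with $t,\epsilon>0$, and $E^2=\ell-\kappa+t>0$. The poles of $T$ lie outside the strip, and (8) becomes

$$|\rho(is)|^2=\ell-\kappa+\frac{y\,(\gamma+t\epsilon^2y)}{(1+\epsilon)(1+2\epsilon y)+\epsilon^2y^2},\qquad\gamma=\frac{t^2}{E^2}+t\epsilon(3+2\epsilon).$$

Suppose that $1/q_L\le A+By$. Comparing powers of $y$, we see that $\rho$ is admissible, and so $\mu_L\ge\ell-\kappa+t$, whenever

$$\gamma A\le1+\epsilon,\qquad\gamma B+t\epsilon^2A\le2\epsilon(1+\epsilon),\qquad tB\le1 .\tag{11}$$

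Since $\mu_L$ is concave in $\kappa$ and the left side of (9) is linear, it suffices to treat $\kappa=0$ and $\kappa=1/2$. We take

$$A=\frac D{2N},\quad B=\frac1{2N},\quad\eta=\frac x{10},\quad\epsilon=\frac{1+\eta}{2D},\quad t=\frac1{\sqrt2}+x\tau,\quad\tau=c_1-\frac x5 .$$

Then $0.39<t<0.713$ and $E^2>0$, and the third condition in (11) holds. The second follows from the first, because $t(1+\eta)^2\le0.8(1+x/2)=8N\eta$.

For the first condition, note that $\epsilon\le\eta$, so $D/(1+\epsilon)\le D-1/2$. Using also $3+2\epsilon\le3(1+\epsilon)$, it is enough to show that

$$F\equiv E^2\left[2N-\tfrac32t(1+\eta)\right]-\left(\frac4{x^2}+\frac32\right)t^2\ge0 .$$

The terms in $x^{-2}$ and $x^{-1}$ cancel, leaving

$$F=\frac{4\sqrt2}{5}+\left(\frac\tau2-4\tau^2\right)+R(t)-\frac{3xt}{20}\left(t-\frac12-\kappa\right),$$

$$R(t)=-3t^2+\left(\frac85+\frac{3\kappa}{2}\right)t-\frac12-\kappa .$$

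Here $4\sqrt2/5>1.1313$. The functions $\tau/2-4\tau^2$ and $R(t)$ are concave, so their minima lie at the ends of the ranges of $\tau$ and $t$. Table 1 shows that $F>0$ in every case, which proves the lower bound in (9).

*Table 1. Lower bounds on the terms of $F$.*

| Case | $\tau/2-4\tau^2$ | $R(t)$ | last term | $F$ |
|---|---|---|---|---|
| $\kappa=0$, $x\le1$ | $-0.145$ | $-0.885$ | $-0.023$ | $0.078$ |
| $\kappa=1/2$, $x\le1/2$ | $-0.2908$ | $-0.8383$ | $0$ | $0.002$ |
| $\kappa=1/2$, $x=1$ | $-0.553$ | $-0.540$ | $0$ | $0.038$ |

### Upper bound

Insert the radial function $r^{\lambda-1}e^{-r}$, for which $f(k)=\Gamma(\lambda+k)$, into (5). This gives

$$\mu_L\le\left(1+\frac1{2\lambda}\right)\bigl[J(\lambda)-\kappa\bigr],\qquad J(\lambda)=\frac{\langle|\mathbf p|\rangle}{\langle1/r\rangle}.\tag{12}$$

The off-diagonal kernel of $|\mathbf p|$ is $-\pi^{-2}|\mathbf r-\mathbf r'|^{-4}$. Its projection on the partial wave $L$ gives

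$$\omega_L(s)=\omega_L(0)+\frac2\pi\int_0^\infty(1-\cos s\xi)\,|Q_L'(\cosh\xi)|\,d\xi,$$

where $Q_L$ is the Legendre function of the second kind. The average of $\cos s\xi$ with weight $|\Gamma(\lambda+is)|^2$ is $(1-X)^\lambda$, where $X=\tanh^2(\xi/2)$. Therefore, with $J(0)\equiv\omega_L(0)$,

$$J(L+\beta)=J(L)+\int_0^1\bigl[1-(1-X)^\beta\bigr]\,d\sigma(X).$$

The positive measure $d\sigma=\frac2\pi(1-X)^L|Q_L'|\,d\xi$ has the explicit form

$$d\sigma=\frac{\Gamma(L+1)\Gamma(L+2)}{2\pi\,\Gamma(2L+2)}\,\frac{(1-X)^{2L+1}}{\sqrt X}\;{}_2F_1(L+1,L+2;2L+2;1-X)\,dX .$$

By formula 7.512.4 of Ref. [16], its moments for $j\ge1$ are

$$\sigma_j=\frac{\Gamma(L+1)\Gamma(L+2)\,\Gamma(j-\frac12)\Gamma(j+\frac12)}{2\pi\,\Gamma(L+j+\frac12)\Gamma(L+j+\frac32)} .$$

With $G=\Gamma(L+1)\Gamma(L+2)/\Gamma(N)^2$, the first three are

$$\sigma_1=\frac G{4N},\qquad\sigma_2=\frac{3G}{16N^2(N+1)},\qquad\sigma_3=\frac{45G}{64N^2(N+1)^2(N+2)} .$$

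The state $r^Le^{-r}$ has momentum wave function $p^L(1+p^2)^{-L-2}$, which gives $J(L+1)=(L+1)^2G/N$. Thus $J(L)=J(L+1)-\sigma_1=\ell G$.

For $\beta\ge1$ and $0\le X\le1$ we have

$$1-(1-X)^\beta\le\beta X-\tfrac12\beta(\beta-1)X^2+\tfrac16(\beta-1)^3X^3 .$$

Indeed, the remainder after the quadratic term is nonpositive for $\beta\le2$, and at most $\binom\beta3X^3$ for $\beta\ge3$. For $2<\beta<3$ it is a series with positive coefficients. It is then at most $X^3$ times its value $(\beta-1)(\beta-2)/2$ at $X=1$, and this value is below $(\beta-1)^3/6$.

We choose $\lambda=\sqrt2(L+1)$, so that $\beta=1+\theta/x$ with $\theta=\sqrt2-1$. Then

$$\frac JG-\ell\le\frac{\theta+x}{4(1+\frac x2)}-\frac{3\theta x(\theta+x)}{32(1+\frac x2)^2(1+\frac{3x}2)}+\frac{15\theta^3x^2}{128(1+\frac x2)^2(1+\frac{3x}2)^2(1+\frac{5x}2)} .$$

Subtract from each of the three terms its Taylor polynomial of degree one. The remainders are $x^2/(1+x/2)$ times, respectively,

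- $-(2-\theta)/16<-0.0991$;
- $\dfrac{3\theta^2}{32}\cdot\dfrac{\frac52-\frac1\theta+\frac74x+\frac38x^2}{(1+\frac x2)(1+\frac{3x}2)}\le0.6\cdot\dfrac{3\theta^2}{32}<0.0097$;
- a factor no larger than $15\theta^3/128<0.0084$.

Hence

$$J\le G\left[\ell+\frac\theta4+\frac{3+2\sqrt2}{32}\,x-\frac{0.081\,x^2}{1+x/2}\right].\tag{13}$$

The right sides of (9) and (12) have the same dependence on $\kappa$, so we may compare them at $\kappa=0$.

For $L=0$ we have $G=4/\pi$. Then (12) and (13) give less than $1.262$, while the right side of (9) exceeds $1.269$.

For $L\ge1$, the first convergent of (4) gives $G=\frac x2\,\omega_{2L+2}(0)\le1+x/4+x^2/32$. Inserting this into (13), we find

$$J\le\ell+\frac{\sqrt2}4+\frac{2\sqrt2-1}{16}\,x+Zx^2,\qquad Z=\frac{3\sqrt2}{128}+\frac{3+2\sqrt2}{1024}\,x-0.081\,\frac{1+x/4}{1+x/2}.$$

By (12), the difference between $\mu_L$ and the right side of (9) is therefore at most

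$$x^2\left[\frac{4-\sqrt2}{64}+\left(1+\frac{\sqrt2}4x\right)Z\right]\le x^2\bigl[0.0405+(0.0332+0.0185x)-0.081(1+0.1x)\bigr].$$

This is negative for $x\le1/2$, which completes the proof of (3).

### The optimal linear bound

If $c_1\le0$, the upper bound in (9) places the trajectory below its asymptote. If $c_1>0$, the lower bound places it above as soon as $L+1>1/(5c_1)$. Thus, for $0\le\alpha_s<3/\pi$,

$$\frac{(M_{0L}-V_0)^2}{8a}<L+\frac{1+\sqrt2}{2}-\frac{2\alpha_s}3\ \text{ for all }L\quad\Longleftrightarrow\quad\alpha_s\ge\frac{3\sqrt2}{16}\simeq0.265 .\tag{14}$$

In this range, (14) lowers the constant $3/2$ of the AF bound [4] to its best possible value.

## 4 Higher orders and curvature of the trajectories

Fix $n$ and $\kappa<2/\pi$, and put $\nu=n+1/2$. We show that there is an asymptotic expansion to all orders,

$$\mu_{nL}\sim\ell-\kappa+\sqrt2\,\nu+\sum_{j\ge1}\frac{c^{(n)}_j}{\ell^{\,j}},\qquad c_1^{(n)}=\frac{\nu^2}8-\frac{\kappa\nu}{\sqrt2}+\frac1{32}.\tag{15}$$

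The argument follows the standard treatment of a nondegenerate potential well [17].

**Existence of the expansion.** After a translation of $\xi$ by $\ln\sqrt\mu$, the form of $h-2\sqrt\mu$ becomes that of $\mathcal H+\ell-\kappa-\mu$ on $L^2(d\xi)$, where

$$\mathcal H=\omega_L(-i\partial_\xi)-\ell+\mu\,(e^\xi-1)^2 .$$

Let $e_0(\mu)\le e_1(\mu)\le\dots$ be the min–max values of $\mathcal H$. Counting negative directions of the two forms gives

$$\mu>\mu_{nL}\iff e_n(\mu)<\mu-\ell+\kappa .\tag{16}$$

Put $\xi=Y/\sqrt\ell$, $s=\sqrt\ell\,P$ and $\mu=b\ell$, with $1/2\le b\le2$. The kinetic and potential terms of $\mathcal H$ are nonnegative and converge locally uniformly to $P^2/2$ and $bY^2$. The potential increases away from $Y=0$. By (10), the kinetic term is at least $2Ny/(D+y)$, which increases with $|P|$ and has the same limit.

Normalized sequences of bounded energy are therefore tight in both $Y$ and $P$, and so precompact in $L^2$. Fatou's lemma gives $\liminf e_n\ge\sqrt{2b}\,\nu$, and Hermite trial functions give the reverse inequality. Thus, for large $\ell$ and uniformly in $b$, $e_n$ is a simple eigenvalue separated from its neighbors by a fixed gap.

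From (4),

$$\omega_L-\ell=\frac y{2\ell}-\frac{y(y+2)}{8\ell^3}+\frac{y(y+2)(y+4)}{16\ell^5}-\cdots .\tag{17}$$

As for any Stieltjes fraction with positive elements, each remainder is bounded by the first omitted term. The Taylor remainders of the potential are bounded by the appropriate power of $\ell^{-1/2}$ times a polynomial times $e^{2|Y|}$.

The terms of the Rayleigh–Schrödinger series in $\ell^{-1/2}$ are polynomials times a Gaussian. Its truncations therefore solve the eigenvalue equation in norm to arbitrarily high order, and the spectral theorem shows that the series is asymptotic to $e_n$. Odd powers of $\ell^{-1/2}$ vanish by parity, and the coefficients are smooth in $b$. Solving $\mu=\ell-\kappa+e_n(\mu)$ order by order and applying (16) gives the expansion (15).

**The first coefficient.** Keeping only $s^2/2\ell$ in (17) leaves a Morse oscillator, with levels $\nu\sqrt{2\mu/\ell}-\nu^2/2\ell$. To order $1/\ell$, the remaining terms add

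$$\frac1{8\ell}-\frac{\langle s^4\rangle}{8\ell^3}=\frac{1-3\nu^2-3/4}{8\ell}.$$

Inserting $\mu=\ell-\kappa+\sqrt2\,\nu+O(1/\ell)$ gives $c_1^{(n)}$ as stated. In particular $c_1^{(0)}=c_1$.

**The second coefficient of the parent trajectory.** We solve $|\rho(is)|^2=w(s)$ as a formal series, with $E^2=\mu$ and

$$T=t+t_1(1-z^2)+t_2(1-z^2)(4-z^2)+\cdots,\qquad t_j=O(\ell^{-2j}),\qquad t\to\frac1{\sqrt2}.$$

Such a solution factorizes $\mathcal H+\ell-\kappa-\mu$ as $\mathcal A^\dagger\mathcal A$, where $\mathcal A=\sqrt\mu\,e^\xi-\rho(-\partial_\xi)$. The leading part $Y+\partial_Y/\sqrt2$ of $\mathcal A$ annihilates the oscillator ground state, and maps the space of polynomials times that state onto itself. So $\mathcal A$ has a formal null vector, and the resulting $\mu$ is the series (15) for $n=0$.

At $y=0$, (8) gives $\mu=\ell-\kappa+t$. What remains of (8) is

$$q_L=\frac{t^2+tt_1(2y+1)+t_1^2y(y+2)+2tt_2(y+1)(y+2)+\cdots}{\mu}-3t_1-5t_2(y+2)-\cdots .$$

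The coefficient of $y^j$ determines $t_j$, with $t_{j+1}$ entering only at relative order $1/\ell$. The system can therefore be solved recursively. Comparison with (17) gives

$$\frac{t^2+tt_1}\mu-3t_1=\frac1{2\ell}-\frac1{4\ell^3}+O(\ell^{-4}),$$

$$\frac{2tt_1}\mu-5t_2=-\frac1{8\ell^3}+O(\ell^{-5}),\qquad\frac{t_1^2+2tt_2}\mu=\frac1{16\ell^5}+O(\ell^{-6}).$$

Hence

$$t_2=\frac{7\sqrt2}{256\ell^4}+\cdots,\qquad t_1=-\frac{\sqrt2}{16\ell^2}\left(1-\frac{21\sqrt2+16\kappa}{32\ell}+\cdots\right),$$

and $t=1/\sqrt2+c_1/\ell+c_2/\ell^2+\cdots$, with

$$c_2\equiv c_2^{(0)}=-\frac{13\sqrt2}{256}+\frac{3\kappa}{16}-\frac{\sqrt2\,\kappa^2}{16}.\tag{18}$$

**Consequences.** Comparing (15) and (18) with (3), we find

$$\lim_{L\to\infty}\delta_L=\frac{13\sqrt2-8}{256}-\frac{3-2\sqrt2}{16}\,\kappa+\frac{\sqrt2}{16}\,\kappa^2>0.04 .$$

The error in (3) is thus exactly of order $L^{-2}$ at every coupling, and the constant $1/5$ is within a factor of five of the optimal one.

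The curvature of a trajectory is

$$\mu_{n,L+1}-2\mu_{nL}+\mu_{n,L-1}=\frac{2c_1^{(n)}}{\ell^3}+\frac{6c_2^{(n)}}{\ell^4}+O(\ell^{-5}).$$

At large $L$, the $n$-th trajectory is therefore convex below, and concave above, the coupling

$$\alpha_s^{(n)}=\frac{3\sqrt2\,(4\nu^2+1)}{64\,\nu}\simeq0.265,\ 0.442,\ 0.689\qquad(n=0,1,2).\tag{19}$$

At $\alpha_s=\alpha_s^{(0)}$ one has $c_2=-15\sqrt2/512$, so the parent trajectory is concave there too. No coupling makes it exactly linear.

Ref. [2] found a Regge slope $\alpha'$ that increases with $L$ towards $1/8a$. At large $L$ this is correct if and only if $\alpha_s\ge3\sqrt2/16$.

## 5 The masses

We use the global fit of Ref. [2]: $a=0.164\ \mathrm{GeV}^2$, $\alpha_s=0.57$ and $V_0=-343$ MeV, so that $\kappa=0.38$.

For $L=0$ the interval given by (3) is wide, but the same inequalities can be applied more tightly. The middle expression in (10) is then at most $1.785+0.29y$, because $0.595y^2-1.5675y+1.1475>0$. With these $A$ and $B$, the conditions (11) hold for $t=0.556$ and $\epsilon=0.085$. For the upper bound we use (12) with $J(1)=8/(3\pi)$. The result is

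$$0.676\le\mu_0\le\frac4\pi-0.57<0.704 .\tag{20}$$

*Table 2. Masses in MeV, obtained by direct substitution in the closed formulas. The last row encloses the exact eigenvalue of (1). It uses (20) for $L=0$ and (3) otherwise, rounded outwards.*

| $L$ | 0 | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|---|
| AF formula [2] | 843 | 1310 | 1672 | 1977 | 2245 | 2488 |
| DOS formula (2) | 699 | 1205 | 1583 | 1898 | 2174 | 2422 |
| This work | 598–618 | 1168–1190 | 1567–1575 | 1888–1893 | 2167–2170 | 2417–2420 |

Both earlier formulas lie above the allowed interval in every column. The AF formula is too high by about 230 MeV at $L=0$ and by about 70 MeV at $L=5$. Parameters fitted with it therefore absorb a sizable approximation error, and a fit of the Hamiltonian (1) itself should use (3).

Restoring quark masses $m_1$ and $m_2$ raises each level by at most $m_1+m_2$, since $|\mathbf p|\le\sqrt{\mathbf p^2+m^2}\le|\mathbf p|+m$. For $u$ and $d$ quarks this is below about 10 MeV.

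## 6 Summary

The leading Regge trajectory of the massless Coulomb plus linear model is given exactly by the maximum principle (6). Together with a one-parameter trial state, this principle yields the mass formula (3), whose error is one-sided, explicit for every $L$, and of optimal order. The coupling $\alpha_s=3\sqrt2/16$ is the exact threshold at which the linear asymptote becomes an upper bound for the whole trajectory. All daughter trajectories have complete expansions in $1/L$, and their asymptotic curvature changes sign at the couplings (19).

The curvature statements are proved only for large $L$, and we leave open whether the parent trajectory is concave for all $L$ above the threshold. The results concern the Hamiltonian (1), which omits spin forces, the running of $\alpha_s$ and the inertia of the flux tube.
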